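\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,bm,parskip,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[equation]{Example}
\newtheorem{rmk}[equation]{Remark}
\def\R{\mathbb R}\def\Z{\mathbb Z}\def\Q{\mathbb Q}\def\HH{\mathbb H}
\def\d{\partial}\def\s{\sigma}\def\e{\varepsilon}\def\n{\mathfrak n}
\def\co{\colon\thinspace}\def\Int{\operatorname{Int}}
\newcommand{\pl}{{\scshape pl}}

\begin{document}

\title{Real hyperbolic regular neighborhoods with no smooth spine}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We hyperbolize regular neighborhoods of certain \pl\ manifolds immersed in flat space so that they become convex submanifolds of closed real hyperbolic manifolds. We deduce that a convex-cocompact real hyperbolic $(l+q)$-manifold can have a smoothable \pl\ spine of dimension $l$ and no smooth spine if and only if $q\ge2$ and $l\ge 2q-2$. We also determine the dimensions in which a \pl\ spine of such a manifold can fail to be homotopy equivalent to a closed smooth manifold.
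\end{abstract}
\maketitle

\section{Introduction}

The strict hyperbolization of Charney and Davis~\cite{CD}, which refines constructions in~\cite{Gro,DJ}, replaces the cubes of a cube complex with hyperbolic manifolds with corners. For a smooth input and large pieces, Ontaneda~\cite{Ont} smoothed the resulting metric to one with curvature in $[-1-\e,-1]$. Belegradek~\cite{Bel} proved that hyperbolization pulls back regular neighborhoods, and used this to build negatively pinched manifolds with a \pl\ spine and no smooth spine. A \emph{spine} is a closed submanifold that is a deformation retract. We prove a pullback theorem with $\e=0$, and then find all dimensions in which such manifolds exist.

Our input is the following. Consider a face-to-face tiling of $\R^a$ by parallelotopes $p+\sum_i[0,1]v_i$, where $p\in\Z^a$ and $(v_i)$ ranges over finitely many bases of $\Z^a$. Give $T^b=(\R/3\Z)^b$ its tiling by unit cubes, and give $A=\R^a\times T^b$ the product tiling. A \pl\ immersion $L\to A$ is \emph{tiled} if $L$ is a cell complex and each cell is mapped isomorphically onto a face of a tile. The immersion need not be locally flat. It extends to a codimension zero immersion of a thickening $N$ of $L$, which we call its regular neighborhood.

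\begin{thm}\label{thm:convex}
Let $N$ be the regular neighborhood of a codimension $q\ge 2$ tiled immersion of a closed connected oriented \pl\ $l$-manifold $L$. Then there are a closed arithmetic real hyperbolic $(l+q)$-manifold $\bm K$, a closed connected oriented \pl\ submanifold $\bm L\subset\bm K$ with regular neighborhood $\bm N$, and a map $h\co(\bm N,\d\bm N,\bm L)\to(N,\d N,L)$ with the following properties.
\begin{itemize}
\item[\textup{(a)}] The map $h\co\bm L\to L$ has degree one. It pulls the block bundle $N$ back to $\bm N$ if $q\ge3$, and it pulls $N\times I$ back to $\bm N\times I$ if $q=2$. The bundle maps are $h$ and $h\times 1$, respectively.
\item[\textup{(b)}] The map $h\co \bm N\to N$ is a homeomorphism over a neighborhood of each vertex of $L$, and $\bm L$ is locally flat over the locally flat points of $L$.
\item[\textup{(c)}] The union of $\bm N$ and a topological collar is a submanifold $\bm W\subset \bm K$ with smooth strictly convex boundary. Hence $\bm L$ is aspherical and $\pi_1$-injective, and the cover $V$ of $\bm K$ corresponding to $\pi_1(\bm L)$ is convex-cocompact and homeomorphic to $\Int\bm N$ rel $\bm L$.
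\end{itemize}
\end{thm}

Bustamante, Reyes and Riolo~\cite{BRR} exploited the fact that hyperbolizing a flat cube complex gives a hyperbolic manifold. Theorem~\ref{thm:convex} needs two more ingredients. First, we hyperbolize tiles of several shapes at once, which lets $L$ have an arbitrary cone singularity. Second, although $\bm L$ is sharply bent, a star-shaped neighborhood of it becomes convex once the pieces are large. A related way of producing convex manifolds is the combination theorem of~\cite{BC}. We do not know whether every parallelizable thickening comes from a tiled immersion.

The closest earlier results are these, where $l$ and $q$ are the dimension and codimension of the spine.
\begin{itemize}
\item For each $\e>0$, \cite[Theorem 1.3]{Bel} gives manifolds with curvature in $[-1-\e,-1]$, a smoothable \pl\ spine and no smooth spine, provided that $l\ge2=q$ or $l\ge4[q/2]>0$.
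\item Belegradek and Liu~\cite{BLiu} showed that some of the real hyperbolic $4$-manifolds of~\cite{GLT,Kui} have no smooth spine. This is the case $l=q=2$.
\item Martelli, Riolo and Slavich~\cite{MRS} embedded plumbings as convex submanifolds of closed hyperbolic $4$-manifolds. Douba, Lee, Marquis and Ruffoni~\cite{DLMR} built convex-cocompact groups from arbitrary complexes of dimension $\le3$.
\end{itemize}
We know of no earlier constant curvature examples with $q\ge3$ or $l\ge4$. Our main result is as follows.

\begin{thm}\label{thm:main}
Let $q\ge2$ and $l\ge2q-2$. Then there are a closed arithmetic real hyperbolic $(l+q)$-manifold $\bm K$, a closed smoothable \pl\ $l$-manifold $\bm L\subset \bm K$, and a convex-cocompact cover $V$ of $\bm K$ such that
\begin{itemize}
\item[\textup{(i)}] a lift of $\bm L$ is a \pl\ spine of $V$,
\item[\textup{(ii)}] $V$ has no smooth spine.
\end{itemize}
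If $l\ge4[q/2]$ or $l=q=2$, then no finite cover of $V$ has a smooth spine.

For all other positive integers $l,q$, every open smooth $(l+q)$-manifold with a smoothable \pl\ spine of dimension $l$ has a smooth spine.
\end{thm}

The pairs $l\in\{2q-2,2q-1\}$ with even $q\ge4$ were left open in~\cite{Bel}, even for variable curvature. Rational characteristic classes give no obstruction there, and we use a mod $2$ class related to Haefliger's knot $S^{2q-3}\subset S^{3q-3}$. A competing spine may carry a different smooth structure, so the obstruction must be a topological invariant. We obtain this invariance from the work of Brumfiel, Madsen and Milgram~\cite{BMM} on the Kervaire classes.

The spines in~\cite{Bel} are also locally CAT$(-1)$. In Theorem~\ref{thm:main} the group $\pi_1(\bm L)$ is CAT$(-1)$, but we do not construct such a metric on $\bm L$ itself. For $\e>0$ the new dimensions can be realized with locally CAT$(-1)$ spines, see Remark~\ref{rmk:pinched}.

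Our last theorem is the constant curvature version of \cite[Theorem 1.4]{Bel}, which requires $l\in4\Z$, $l\ge8$ and $q\ge l-1$.

\begin{thm}\label{thm:nonsmoothable}
If $l\ge8$ and $q\ge2$, then some closed arithmetic real hyperbolic $(l+q)$-manifold contains a closed \pl\ $l$-manifold $\bm L$ that lifts to a spine of a convex-cocompact cover and is not homotopy equivalent to a closed smooth manifold.
\end{thm}

Both bounds are optimal: \pl\ manifolds of dimension $\le7$ are smoothable, and Lemma~\ref{lem:codim1} excludes $q=1$.

{\bf Structure of the paper} Section~\ref{sec:background} compares two spines of one thickening, and Section~\ref{sec:class} constructs the mod $2$ obstruction. The tiled immersions we need are built in Section~\ref{sec:tiled}. Theorems~\ref{thm:main} and~\ref{thm:nonsmoothable} are deduced in Section~\ref{sec:spines}. Theorem~\ref{thm:convex} is proved in Section~\ref{sec:hyp}, which relies only on Appendix~\ref{app:arith}. Appendix~\ref{app:kervaire} treats the Kervaire classes.

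{\bf Notations and conventions} We write $I=[-1,1]$ and $n=l+q$. Pontryagin classes are rational. The monoids $SG_q\subset SF_q\subset SG_{q+1}$ consist of the degree one self-maps of $S^{q-1}$, the based ones of $S^q$, and the unbased ones of $S^q$.

\section{Background on thickenings}\label{sec:background}

A thickening of a \pl\ manifold in codimension $q\ge3$ is a block bundle~\cite{RS1}. The classifying space $B\widetilde{PL}_q$ is the homotopy pullback of $BG_q\to BG\leftarrow BPL$ \cite[Theorem 1.10]{RS3}.

A vector bundle or block bundle $\zeta$ over $Z$ with a stable fiber homotopy trivialization $t$ defines a class $\n(\zeta,t)\in[Z,G/TOP]$. A fiber homotopy equivalence $e\co\zeta'\to\zeta$ likewise defines $\n(e)$, and $\n(\zeta',te)=\n(e)+\n(\zeta,t)$. If $\n(e)=0$, then $\zeta$ and $\zeta'$ are stably isomorphic as topological bundles.

In the next two propositions $L$ is a closed oriented aspherical \pl\ manifold with word hyperbolic fundamental group. If $f\co S\to L$ is a homotopy equivalence of closed manifolds, then $f\times1_{T^5}$ is homotopic to a homeomorphism~\cite{BL}. Thus \emph{$f$ has trivial topological normal invariant}, and in particular it preserves Pontryagin classes.

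A \emph{linear spine} of a thickening $N$ of $L$ is a topological embedding $D(\eta)\subset\Int N$ of the disk bundle of a vector bundle $\eta$ over a closed smooth manifold $S$, with bicollared boundary, that is a homotopy equivalence. It determines a homotopy equivalence $f\co S\to L$. If a smooth manifold homeomorphic to $\Int N$ has a smooth spine, then $N$ has a linear spine.

\begin{prop}\label{prop:compare}
Let $N$ be the total space of a block bundle $\nu$ of rank $q\ge3$ over $L$, and let $D(\eta)$ be a linear spine. Then $Z=N\setminus\Int D(\eta)$ is an h-cobordism, and the resulting fiber homotopy equivalence $e\co\eta\to f^*\nu$ has $\n(e)=0$.
\end{prop}
\begin{proof}
Since $q\ge3$, the inclusions of $\d N$, $\d D(\eta)$ and $Z$ into $N$ are $\pi_1$-isomorphisms. Excision and duality in the universal cover show that $Z$ is an h-cobordism. This gives a homotopy equivalence $(D(\eta),\d D(\eta))\to(N,\d N)$ that is h-cobordant to the identity of $N$, and so has trivial normal invariant. Up to homotopy it is $e$ followed by the bundle map $f^*\nu\to\nu$. The normal invariant of the bundle map is pulled back from that of $f$, so it is trivial. By the composition formula the normal invariant of $e$ is trivial too, and this invariant is $\pm\n(e)$.
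\end{proof}

Now let $N$ be an oriented codimension $2$ thickening, and suppose that its Thom class is represented by a map $g\co(N,\d N)\to(D^2,S^1)$. Then $g\times1$ is a fiber homotopy trivialization $t$ of the rank $3$ block bundle $\nu=N\times I$. The class $\n(\nu,t)$ is the topological version of the normal invariant of $N$ defined in~\cite{CS}.

\begin{prop}\label{prop:codim2}
If such an $N$ has a linear spine, then $\n(\nu,t)=0$.
\end{prop}
\begin{proof}
By excision and duality $Z=N\setminus\Int D(\eta)$ is a homology cobordism, so $g|_{\d N}$ extends to a map $Z\to S^1$. Its coboundary generates $H^2(N,Z)=H^2(D(\eta),\d D(\eta))$, so the map has degree $\pm1$ on the circle fibers of $\eta$. Hence we may deform $g$ rel $\d N$ so that $g(Z)\subset S^1$ and $g|_{D(\eta)}$ is a linear trivialization.

Apply Proposition~\ref{prop:compare} to $D(\eta)\times[-\frac12,\frac12]\subset N\times I$. The map $g\times1$ has no zeros on the h-cobordism, so $te$ is homotopic to a linear trivialization of $\eta\oplus\R$. Thus $0=\n(e)+f^*\n(\nu,t)=f^*\n(\nu,t)$.
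\end{proof}

\begin{lem}\label{lem:codim1}
An open smooth $(l+1)$-manifold with a \pl\ spine of dimension $l$ has a smooth spine.
\end{lem}
\begin{proof}
The spine has a neighborhood homeomorphic to a line bundle, see \cite[Section 2]{Bel}. For $l\ge5$ the claim then follows from the product structure theorem~\cite{KS}. By the three-dimensional Schoenflies theorem the spine is \pl\ locally flat if $l\le3$, and locally flat away from finitely many vertices if $l=4$. In the latter case the link of such a vertex is a $3$-sphere in $S^4$. Replace the cone on it by one of its complementary regions, which is contractible. This gives a locally flat spine, and a locally flat \pl\ hypersurface can be smoothed \cite[Section 6]{RS1}.
\end{proof}

\section{Classifying spaces and a mod $2$ obstruction}\label{sec:class}

In this section cohomology has $\Z_2$ coefficients, and $q\ge4$ is even.

\begin{thm}\label{thm:mod2}
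There is a stably trivial rank $q$ block bundle $\nu_q$ over $S^{2q-2}$ with the following property. If $L$ is as in Section~\ref{sec:background} and $h\co L\to S^{2q-2}$ is nonzero on $H^{2q-2}$, then the total space of $h^*\nu_q$ has no linear spine.
\end{thm}
\begin{proof}
The space $SF_q/SG_q$ classifies oriented $S^{q-1}$-fibrations $\zeta$ with a trivialization $t$ of the fiberwise suspension, based at the north pole. It is $(2q-3)$-connected: by~\cite{Hae66} we have $\pi_i(SF_q,SG_q)\cong\pi_{i-q+1}(SO,SO_{q-1})$ for $i\le3q-6$. The Serre spectral sequence therefore gives an exact sequence
\[
H^{2q-2}(SF_q/SG_q)\to H^{2q-2}(SF_q)\to H^{2q-2}(SG_q).
\]
Lemma~\ref{lem:kervaire} provides $\kappa\in H^{2q-2}(G/TOP)$ that is zero on $SG_q$ and nonzero on $SF_q$. So there is a nonzero $\theta\in H^{2q-2}(SF_q/SG_q)$ that has the same pullback to $SF_q$ as $\kappa$.

The ring $H^*(SO_q)$ is generated by suspensions of Stiefel--Whitney classes, which extend to $SF_q$. By the Leray--Hirsch theorem, $H^*(SF_q/SO_q)\to H^*(SF_q)$ is injective. Hence $\theta$ and $\kappa$ agree on $SF_q/SO_q$. In other words,
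\begin{equation}\label{eq:theta}
\theta(\eta,t)=\n(\eta,t)^*\kappa\qquad\text{whenever $\eta$ is a vector bundle.}
\end{equation}

By the Hurewicz theorem there is a pair $(\zeta,t)$ over $S^{2q-2}$ with $\theta(\zeta,t)\ne0$. Use $t$ to identify the stabilization of $\zeta$ with the trivial stable \pl\ bundle. The pullback description of $B\widetilde{PL}_q$ turns this into a stably trivial block bundle $\nu_q$ with
\[
\theta(\nu_q,t)\ne0,\qquad \n(\nu_q,t)=0 .
\]
Suppose that $h^*\nu_q$ has a linear spine $D(\eta)$. Transport $t$ to a trivialization $t'$ for $\eta$ using the equivalence $e$ of Proposition~\ref{prop:compare}. Then $\theta(\eta,t')=f^*h^*\theta(\nu_q,t)\ne0$, while $\n(\eta,t')=\n(e)+f^*h^*\n(\nu_q,t)=0$. This contradicts~\eqref{eq:theta}.
\end{proof}

\section{Tiled thickenings}\label{sec:tiled}

We view $S^{n-1}$ as the boundary of a cube centered at $0\in\R^n$.

\begin{lem}\label{lem:cone}
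Let $\Sigma$ be a compact \pl\ manifold whose boundary is a sphere, and let $\Sigma\to S^{n-1}$ be a \pl\ immersion that is injective on $\d\Sigma$. Extend it to an immersion of $L=\Sigma\cup\operatorname{cone}(\d\Sigma)$ into $\R^n$ by coning to $0$. After a \pl\ homeomorphism of $\R^n$, this immersion is tiled.
\end{lem}
\begin{proof}
Triangulate so that $\Sigma\to S^{n-1}$ is simplicial. The cones over the simplices of $S^{n-1}$ form a complete simplicial fan. Perturb its rays to be rational, and subdivide until every top cone is spanned by a basis of $\Z^n$ \cite[Section 2.6]{Ful}. Subdivide $\Sigma$ accordingly. Tile the cone spanned by a basis $(v_i)$ with translates of $\sum_i[0,1]v_i$. These tilings fit together face-to-face.

The union of the tiles that contain $0$ is a cone, whose base is the standard cubical subdivision of the triangulated $S^{n-1}$. Identify $S^{n-1}$ with this base. Then each simplex is a union of faces of tiles, and the cone on it is a single face.
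\end{proof}

\begin{ex}\label{ex:seifert}
Each of the following manifolds $\Sigma$ embeds in a sphere with codimension one. So Lemma~\ref{lem:cone} gives a codimension $2$ tiled embedding of $L_0=\Sigma\cup\operatorname{cone}(\d\Sigma)$ into Euclidean space.
\begin{itemize}
\item[(1)] A Seifert surface of the trefoil.
\item[(2)] A parallelizable $4m$-manifold with nonzero signature and boundary the standard smooth sphere, built from one $0$-handle and some $2m$-handles. Take the punctured $K3$ surface if $m=1$, and a suitable boundary connected sum of $E_8$-plumbings if $m>1$. Then $L_0$ is smoothable, and $p_m$ is its only nonzero Pontryagin class of positive degree.
\item[(3)] The $8$-dimensional $E_8$-plumbing. Here $p_1(L_0)=0$, so the signature theorem gives $\langle p_2(L_0),[L_0]\rangle=360/7$.
\end{itemize}
In (2) and (3) the embedding exists because $\Sigma\times I$ is a boundary connected sum of copies of $S^{2m}\times D^{2m+1}$, with $m=2$ in (3).

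Since $L_0$ is embedded in Euclidean space, its regular neighborhood $N_0$ has zero Euler class. So its Thom class is represented by a map $g\co(N_0,\d N_0)\to(D^2,S^1)$. In case (1), the Kervaire invariant of $\n(N_0\times I,g\times1)$ is the Arf invariant of the trefoil \cite[Section 3]{BLiu}, which is nonzero.
\end{ex}

\begin{lem}\label{lem:sphere}
Every stably trivial block bundle of rank $q\ge3$ over $S^l$ is the regular neighborhood of a tiled immersion $S^l\to\R^{n}$.
\end{lem}
\begin{proof}
The bundle is trivial over both hemispheres. Hence its total space is $D^n$ with a handle attached along a \pl\ embedding $\phi\co S^{l-1}\times I^q\to S^{n-1}$. The zero section is the union of the core of the handle and the cone on the boundary of the core.

Identify $S^{l-1}\times I$ with a collar of $\d D^l$ in $D^l$. Then $\phi$ is defined on the subset $(\text{collar})\times I^{q-1}$ of $D^l\times I^{q-1}$. Remove from $S^{n-1}$ a point outside the image. The differential of $\phi$ defines an element of $\pi_{l-1}(PL_{n-1})$. Its stabilization is the clutching function of the stable tangent bundle of the total space, which is trivial. As $l<n-1$ we are in the stable range~\cite{HW}, so the element is zero. By the \pl\ immersion theorem~\cite{HP}, $\phi$ extends to an immersion $D^l\times I^{q-1}\to S^{n-1}$.

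Apply Lemma~\ref{lem:cone} to the disk $\Sigma\subset D^l$ bounded by $S^{l-1}\times\{0\}$. The regular neighborhood of the resulting immersed sphere is the ball of radius $\frac12$ together with
\[
\big((\text{collar})\times[\tfrac12,\tfrac34]\ \cup\ D^l\times[\tfrac34,\tfrac54]\big)\times I^{q-1},
\]
where the intervals record the radius. This piece is an $l$-handle attached along $\phi$, and the sphere meets it in its core.
\end{proof}

If $L_0\to\R^a$ is tiled with regular neighborhood $N_0$, then $L_0\times T^b\to\R^{a+r}\times T^b$ is tiled with regular neighborhood $N_0\times I^r\times T^b$. We use this to raise the dimension and the codimension.

\section{Thickenings with no smooth spine}\label{sec:spines}

In the setting of Theorem~\ref{thm:convex}, let $\nu$ be the block bundle $N$ if $q\ge3$, and $N\times I$ if $q=2$. Since $A$ is parallelizable, $\tau_L\oplus\nu$ is stably trivial. By (a), $\tau_{\bm L}$ is stably isomorphic to $h^*\tau_L\oplus\tau_{\bm K}|_{\bm L}$. Therefore $\bm L$ is smoothable if $L$ is. Also $p(\bm L)=h^*p(L)$, because the Pontryagin forms of a hyperbolic manifold vanish.

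Having degree one, $h$ is injective on cohomology with any coefficients. By (c), the results of Sections~\ref{sec:background} and~\ref{sec:class} apply to $\bm L$ and its finite covers.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The last assertion follows from Lemma~\ref{lem:codim1} if $q=1$. If $l\le2q-3$, it follows from Haefliger's theorem~\cite{Hae61} that a homotopy equivalence from a closed smooth $l$-manifold to a smooth $(l+q)$-manifold is homotopic to an embedding.

For existence we apply Theorem~\ref{thm:convex} to a smoothable manifold $L=L_0\times T^b$ of dimension $l$. This gives (i), and it remains to rule out linear spines. The following cases cover the whole range.

{\bf $q\ge4$ is even and $l\ge2q-2$}. Take $L_0=S^{2q-2}$ with the block bundle $\nu_q$, which is allowed by Lemma~\ref{lem:sphere}. Then $\bm N$ is the pullback of $\nu_q$ under $\bm L\to L\to S^{2q-2}$, and Theorem~\ref{thm:mod2} applies.

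{\bf $q=2$ and $l\ge2$}. Take $L_0$ from Example~\ref{ex:seifert}(1). The class $\n(\nu,t)$ pulls back a mod $2$ cohomology class of $G/TOP$ nontrivially. So the same is true of $h^*\n(\nu,t)$, and Proposition~\ref{prop:codim2} applies.

If $l=2$, then by (b) the surface $\bm L$ has exactly one singular point, a cone on a trefoil. In a finite cover of $\bm W$ the singularity knot is a connected sum of copies of this trefoil. For one of the two orientations it is a connected sum of nontrivial L-space knots, and the normal Euler number is zero. By \cite[Theorem 1.2]{BLiu}, such a $4$-manifold has no smooth spine.

{\bf $l\ge4m$, where $m=[q/2]$}. Take $L_0$ from Example~\ref{ex:seifert}(2), embedded in $\R^{4m+2}\subset\R^{4m+q}$. Then $\nu$ is fiber homotopically trivial and $p_m(\nu)=-p_m(L)\ne0$. Both properties pass to the pullback $\hat\nu$ of $\nu$ to any finite cover of $\bm L$. Suppose that the corresponding cover of $\bm N$ has a linear spine $D(\eta)$.

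If $q=2$, Proposition~\ref{prop:codim2} shows that $\hat\nu$ is stably trivial as a topological bundle, contradicting $p_1(\hat\nu)\ne0$. If $q\ge3$, Proposition~\ref{prop:compare} shows that $\eta$ is fiber homotopically trivial and that $p_m(\eta)=f^*p_m(\hat\nu)\ne0$. But $p_m$ is a fiber homotopy invariant of oriented vector bundles of rank $2m$ or $2m+1$. In rank $2m$ it is the square of the Euler class, and for rank $2m+1$ see \cite[pp.~73--74]{Mil}. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nonsmoothable}]
Take $L=L_0\times T^{l-8}$, with $L_0$ from Example~\ref{ex:seifert}(3) embedded in $\R^{10}\subset \R^{8+q}$. Let $\omega\in H^{l-8}(\bm L;\Z)$ be the pullback of the orientation class of the torus. Then $\langle p_2(\bm L)\cup\omega,[\bm L]\rangle=360/7$. A homotopy equivalence from a closed manifold to $\bm L$ preserves $p_2$, and for a smooth manifold this number would be an integer.
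\end{proof}

\begin{rmk}\label{rmk:pinched}
Let $q\ge4$ be even and $l\ge 2q-2$. The product of $T^{l-2q+2}$ with the total space of $\nu_q$ is smoothable, so one can apply Ontaneda's hyperbolization to its double, as in~\cite{Bel}. By \cite[Theorem 1.1]{Bel}, the normal block bundle of the resulting locally CAT$(-1)$ manifold $\bm L$ is pulled back from $\nu_q$. It is stably trivial, so $\bm L$ is smoothable. A smooth spine of the cover corresponding to $\pi_1(\bm L)$ could be engulfed in a regular neighborhood of $\bm L$, as in \cite[Section 2]{Bel}, and this contradicts Theorem~\ref{thm:mod2}. Thus parts (i) and (ii) of \cite[Theorem 1.3]{Bel} hold as stated for all $q\ge2$ and $l\ge2q-2$.
\end{rmk}

\section{Hyperbolization makes regular neighborhoods convex}\label{sec:hyp}

This section proves Theorem~\ref{thm:convex}.

{\bf Notation} For a $d$-dimensional face $c$ of a tile $\s$, write
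\[
\s=p+\sum_{i\le n}[0,1]v_i,\qquad c=p+\sum_{i\le d}[0,1]v_i .
\]
Let $u_1,\dots,u_n\in\Z^n$ be the dual basis, and put $t_i(w)=u_i\cdot(w-p)$. Let $E_c$ be the span of $v_1,\dots,v_d$, and let $\zeta_c(w)$ be the orthogonal projection of $w-p$ to $E_c^\perp$. The tiles containing $c$ determine a complete fan in $E_c^\perp$, the \emph{normal fan} of $c$.

Taking unions over the tiles that contain $c$, define the dual cell $D(c)$ and an open set $O(c)$ by
\begin{align*}
D(c)\cap\s&=\{t_i=\tfrac12\text{ for }i\le d,\ \ t_i\le\tfrac12\text{ for }i>d\},\\
O(c)\cap\s&=\{0<t_i<1\text{ for }i\le d,\ \ t_i<\tfrac12\text{ for }i>d\}.
\end{align*}
Extend $L\to A$ to a codimension zero immersion of a neighborhood $U$ of $L$. We pull the metric and the tiling back to $U$ and keep the same notation there.

{\bf Step 1: two neighborhoods of $L$}. Given $w$, choose the face $c=c(w)$ for which $\frac14<t_i(w)<\frac34$ for $i\le d$ and $t_i(w)\le\frac14$ for $i>d$. Let $\rho$ be the distance to $L$ in $U$. Fix $\delta>0$ so small that, whenever $\rho(w)<3\delta$, the $10\delta$-ball about $w$ maps isometrically into $O(c)$.

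Every face that meets $O(c)$ contains $c$. So in this ball $L=\zeta_c^{-1}(C)$, where $C$ is a union of cones of the normal fan. On the $\delta$-ball about $w$ we have $\rho=\operatorname{dist}(\zeta_c,C)$, a $1$-Lipschitz and positively homogeneous function of $\zeta_c$.

Let $\Phi$ be the convolution of $\rho$ with a smooth radial probability density supported in the $\delta/2$-ball. Then $|\Phi-\rho|\le\delta/2$. Near $w$ we have $\Phi=\varphi(\zeta_c)$ for a smooth function $\varphi$ with
\begin{equation}\label{eq:star}
|\nabla\varphi|\le1,\qquad\|\nabla^2\varphi\|\le C_1,\qquad \zeta\cdot\nabla\varphi(\zeta)\ge\varphi(\zeta)-\delta/2,
\end{equation}
where $C_1$ depends only on the density. The last inequality comes from averaging Euler's identity for $\operatorname{dist}(\,\cdot\,,C)$. The set $W=\{\rho<3\delta,\ \Phi\le\delta\}$ is a compact neighborhood of $L$.

For $w$ near $L$, let $\mu(w)$ be the least $s$ such that $w$ can be moved into $L$ by setting to zero some coordinates $t_i\le s$. This is a \pl\ function that vanishes exactly on $L$, and locally it is a homogeneous function of $\zeta_c$. We take $N$ to be a small sublevel set of $\mu$, contained in $\Int W$.

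Choose a smooth function $\beta$ on $[0,1]$ with $\beta(t)=t$ on $[0,\frac14]$, $\beta=0$ near $\frac12$, and $\beta(1-t)=-\beta(t)$. The equations $\dot t_i=-\beta(t_i)$ define a flow on $A$ that preserves every face and every dual cell. At $w$ we have $\dot\zeta_c=-\zeta_c$ for $c=c(w)$. Hence
\[
\dot\rho=-\rho,\qquad\dot\mu=-\mu,\qquad \dot\Phi\le\delta/2-\Phi .
\]
So every orbit that meets $W\setminus L$ crosses each of $\d W$ and $\d N$ exactly once.

{\bf Step 2: hyperbolizing the tiles}. Let $\mathcal U$ be the finite set of all dual basis vectors $u_i$ of tiles. For a large $\lambda$, to be fixed in Step 4, Lemma~\ref{lem:arith} gives a closed hyperbolic manifold $M$ and partially defined functions $f_u$ on $M$. Define $\psi_u\co M\to\R/\Z$ to be $f_u/\lambda$ where $|f_u|\le\lambda/2$, and $\frac12$ elsewhere. Put
\[
X_\s=\{(w,x)\in\s\times M\ :\ t_i(w)=\psi_{u_i}(x)\bmod\Z\ \text{ for all }i\}.
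\]
Thus $X_\s$ is $M$ cut along the totally geodesic hypersurfaces $f_{u_i}=0$. It does not depend on the vertex $p$, because $\psi_{-u}=-\psi_u$.

The part of $X_\s$ over a face $c$ does not depend on $\s$. Indeed, let $(u_i')$ be the dual basis of another tile containing $c$, with the same $p,v_1,\dots,v_d$. Then $(u_i)_{i>d}$ and $(u'_i)_{i>d}$ are bases of the same lattice $E_c^\perp\cap\Z^n$, and $u_i'-u_i$ lies in this lattice for $i\le d$. By Lemma~\ref{lem:arith}(1) and (2), the families $(f_{u_i})_{i>d}$ and $(f_{u'_i})_{i>d}$ have the same common zero set. On that set $\psi_{u_i}=\psi_{u_i'}$ for $i\le d$.

Let $\bm A=\bigcup_\s X_\s\subset A\times M$, with projections $h\co\bm A\to A$ and $\pi\co\bm A\to M$. The map $h$ is proper. Suppose $(w,x)\in\bm A$ and $w\in O(c)$. Take the chart at $x$ given by Lemma~\ref{lem:arith}(1), and let $z$ be the orthogonal projection of $(x_1,\dots,x_n)$ to $E_c^\perp$. In each tile we have $\lambda t_i=f_{u_i}$ for $i>d$, so
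\begin{equation}\label{eq:chart}
\lambda\,\zeta_c\circ h=z\circ\pi\qquad\text{near }(w,x).
\end{equation}

Now take $w$ in the interior of $c$, and let $x'$ be near $x$. Then $X_\s$ has a point near $(w,x)$ over $x'$ exactly when $z(x')$ lies in the cone of $\s$ in the normal fan, and that point is unique. If $z(x')$ lies in two cones, the point lies over the common face of the two tiles, so both tiles give the same point. The fan is complete, so $\pi$ is a local homeomorphism. We give $\bm A$ the hyperbolic metric pulled back by $\pi$.

{\bf Step 3: the product structure}. Let $Y_c$ be the $h$-preimage of the center of $c$, a compact $d$-manifold with corners. For faces $c\subseteq e$, let $H(c,e)$ be the closure of the $h$-preimage of the interior of the cube $D(c)\cap e$. It is identified by $\pi$ with the subset of $M$ on which
\begin{itemize}
\item $f_{u_i}=0$ for $i>\dim e$,
\item $0\le f_{u_i}\le\lambda/2$ for $d<i\le\dim e$,
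\item $\psi_{u_i}=\frac12$ for $i\le d$.
\end{itemize}
The $f_{u_i}$ have independent differentials wherever they are defined. So $h\co H(c,e)\to D(c)\cap e$ is a smooth bundle with fiber $Y_c$. Its fiberwise boundary is the union of the restrictions of the bundles $H(c',e)$, for $c'\subsetneq c$, to $D(c)\cap e$.

We trivialize these bundles by induction on $\dim e$ and, for fixed $e$, on $\dim c$. At each stage the trivialization is already prescribed on the fiberwise boundary, and over those proper faces of the cube $D(c)\cap e$ that contain the center of $c$. It extends by the isotopy extension theorem.

We obtain compatible embeddings $Y_{c'}\subset\d Y_c$ for $c'\subsetneq c$. Glue the $Y_c$ along these embeddings to form a space $Y$. Then
\begin{equation}\label{eq:product}
\bm A=\bigcup_c\ Y_c\times D(c)\ \subset\ Y\times A,
\end{equation}
and $h$ is the projection. Triangulate the $Y_c$ smoothly and compatibly. The product cells give $\bm A$ a \pl\ structure, compatible with its smooth structure, in which $h$ is \pl.

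Let $\bm U$ be the pullback of $\bm A$ to $U$, and let $\bm L\subset\bm N\subset\bm W$ be the preimages of $L\subset N\subset W$. By~\eqref{eq:product}, near $h^{-1}(\Int c)$ the pair $(\bm U,\bm L)$ is the product of the manifold $h^{-1}(\Int c)$ with the normal cone pair of $(U,L)$ at $c$. So $\bm L$ is a closed \pl\ manifold, locally flat over the locally flat points of $L$. If $c$ is a vertex, then $Y_c$ is a point by Lemma~\ref{lem:arith}(3), and $h$ is a homeomorphism over the interior of $D(c)$. This proves (b).

If $q\ge3$, the sets $N\cap D(c)$ are the blocks of $N$ over the dual cells $L\cap D(c)$ of $L$. By~\eqref{eq:product}, $\bm N$ is the restriction of the block bundle $Y\times N$ over $Y\times L$ to the subcomplex $\bm L$. This is the induced block bundle $h^*N$, see \cite[Section 1]{RS1}. If $q=2$, the same argument applies to $N\times I$.

Since $M$ and the normal bundle of $L$ are orientable, so is $\bm L$. Replace $\bm L$, $\bm N$ and $\bm W$ by their components that contain the preimage of a given vertex. With a suitable orientation $h\co\bm L\to L$ then has degree one, which proves (a).

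The flow of Step 1 preserves dual cells, so it lifts to $\bm U$ by acting on the second factor in~\eqref{eq:product}. Hence $\bm W\setminus\Int\bm N$ is a topological collar.

{\bf Step 4: convexity}. Fix $(w,x)\in\d\bm W$ and let $c=c(w)$. By~\eqref{eq:chart}, near this point the function $\Psi=\Phi\circ h$ equals $\varphi(z/\lambda)$, so it is smooth. Put $\zeta=z/\lambda$ and $\omega=\nabla\varphi(\zeta)$. By~\eqref{eq:star},
\[
|\omega|\le1,\qquad\omega\cdot\zeta\ge\delta/2,\qquad|\zeta|\le C_2,
\]
where $C_2$ is the largest diameter of a tile. In particular $d\Psi\ne0$, so $\d\bm W$ is smooth.

Let $\xi$ be a unit vector tangent to $\d\bm W$, and put $\dot z=dz(\xi)$. Then $\omega\cdot\dot z=0$. Write $\dot z=a+s\zeta$ with $a\perp\zeta$. As a vector of Minkowski space, $a$ is orthogonal to $x$, so it is tangent to the hyperboloid at $x$. The Cauchy--Schwarz inequality gives $|a|^2=\langle a,\xi\rangle\le|a|$, so $|a|\le1$. From $\omega\cdot\dot z=0$ we get $|s|\le2/\delta$. Thus
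\[
|\dot z|\le C_3:=1+2C_2/\delta .
\]
On the hyperboloid, the Hessian of a linear function is that function times the metric. Therefore
\[
\operatorname{Hess}\Psi(\xi,\xi)=\omega\cdot\zeta+\lambda^{-2}\,\nabla^2\varphi(\dot z,\dot z)\ \ge\ \delta/2-C_1C_3^2/\lambda^2 .
\]
The constants depend on neither $\lambda$ nor $M$. We fix $\lambda$ so that the right side is positive. Then $\d\bm W$ is strictly convex.

{\bf Step 5: the closed manifold}. The developing map of a compact connected hyperbolic manifold with convex boundary embeds its universal cover as a convex subset of $\HH^n$~\cite{CEG}. Hence $\bm W$ is aspherical, and $\pi$ maps $\pi_1(\bm W)$ isomorphically onto a convex-cocompact subgroup of $\pi_1(M)$. The corresponding cover $V$ of $M$ is $\bm W$ with an open collar attached.

Geometrically finite subgroups of arithmetic lattices of simplest type are separable~\cite{BHW}. By Scott's criterion~\cite{Sco}, $V\to M$ factors through a finite cover $\bm K$ of $M$ in which $\bm W$ embeds. Extend the smooth triangulation of a neighborhood of $\bm N$ to $\bm K$. This proves (c) and completes the proof of Theorem~\ref{thm:convex}.\qed

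\appendix

\section{Linear coordinates on arithmetic manifolds}\label{app:arith}

We use the form $\langle x,x\rangle=-\sqrt2\,x_0^2+x_1^2+\dots+x_n^2$ and the hyperboloid $\HH^n=\{\langle x,x\rangle=-1,\ x_0>0\}$. For the standard basis, hypersurface systems like the one below were constructed by Charney and Davis~\cite{CD}, and with wide tubular neighborhoods by Ontaneda~\cite{Ont}. The additional point here is the linearity in $u$.

\begin{lem}\label{lem:arith}
Let $\mathcal U\subset\Z^n\setminus\{0\}$ be finite and let $\lambda>0$. There are a closed oriented arithmetic hyperbolic $n$-manifold $M$ of simplest type, open sets $\Omega_u\subset M$, and proper smooth maps $f_u\co\Omega_u\to(-\lambda,\lambda)$, for $u\in\mathcal U$, with the following properties.
\begin{itemize}
\item[\textup{(1)}] Each $x\in M$ has an isometric chart into $\HH^n$ in which $f_u=u\cdot(x_1,\dots,x_n)$ for every $u$ with $x\in\Omega_u$.
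\item[\textup{(2)}] Let $u=\sum a_iu_i$ with $u,u_i\in\mathcal U$ and $a_i\in\Z$. If $x\in\bigcap_i\Omega_{u_i}$ and $|\sum a_if_{u_i}(x)|<\lambda$, then $x\in\Omega_u$.
\item[\textup{(3)}] If $u_1,\dots,u_n\in\mathcal U$ form a basis of $\Z^n$, then the $f_{u_i}$ have exactly one common zero.
\end{itemize}
\end{lem}
\begin{proof}
Let $\mathcal O=\Z[\sqrt2]$ and $\Lambda=\mathcal O^{n+1}$, and regard $\Z^n$ as the span of $e_1,\dots,e_n$ in $\Lambda$. The Galois conjugate form is positive definite, so the form is anisotropic over $\Q(\sqrt2)$. For odd $m\ge3$, the group $\Gamma=\{g\in SO(\Lambda):g\equiv1\bmod m\}$ is torsion-free and cocompact.

We first arrange that $\Gamma$ preserves $\HH^n$, using spinor norms as in~\cite{MR}. The group $SO(\Lambda)$ is finitely generated, so its spinor norms lie in finitely many square classes. For each nontrivial one, choose an odd prime of $\mathcal O$ at which it is not a square, and let $m$ be divisible by all these primes. At each such prime $\Gamma$ lies in a pro-$p$ group with $p$ odd, so its elements are local squares. Hence every element of $\Gamma$ has trivial spinor norm, and therefore preserves $\HH^n$. Put $M=\HH^n/\Gamma$.

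Call $u'\in\Lambda$ a \emph{copy of $u$ at $x\in\HH^n$} if
\[
u'\equiv u\bmod m,\qquad\langle u',u'\rangle=|u|^2,\qquad|\langle x,u'\rangle|<\lambda .
\]
Let $u',w'$ be copies of $u,w\in\mathcal U$ at the same point $x$. Splitting them along $x$ and $x^\perp$ gives
\[
|\langle u',w'\rangle|\le\lambda^2+\sqrt{(|u|^2+\lambda^2)(|w|^2+\lambda^2)} .
\]
The Galois conjugate of $\langle u',w'\rangle$ has absolute value at most $|u||w|$. So $\langle u',w'\rangle-u\cdot w$ lies in $m\mathcal O$, and both of its conjugates are bounded independently of $m$. For large $m$ it must vanish:
\[
\langle u',w'\rangle=u\cdot w .
\]
By anisotropy, $u$ has at most one copy at $x$, and the copies at $x$ satisfy the same linear relations as the original vectors.

Let $\Omega_u$ be the set of points at which $u$ has a copy, and put $f_u(x)=\langle x,u'\rangle$. These definitions are $\Gamma$-invariant. The preimage of $\Omega_u$ in $\HH^n$ is a disjoint union of tubes of equal radius about hyperplanes, so $f_u$ is proper. By Witt's theorem, some isometry of $\HH^n$ takes every copy at $x$ to its original, which proves (1). In the setting of (2), the vector $\sum a_iu_i'$ is a copy of $u$ at $x$.

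For (3), the point $o\in\HH^n$ on the line $\R e_0$ is a common zero. Let $x$ be any common zero. The copies at $x$ define an isometric embedding $\Z^n\to\Lambda$ that is congruent to the inclusion mod $m$. Let $e_i'$ be the image of $e_i$. The orthonormal vectors $e_1',\dots,e_n'$ span an orthogonal summand of $\Lambda$. Its complement is free of rank one, since $\mathcal O$ is a principal ideal domain.

Choose a generator $e_0'$ of the complement so that the matrix $g$ with columns $e_0',\dots,e_n'$ has determinant $1$. Comparing Gram determinants gives $\langle e_0',e_0'\rangle=-\sqrt2$, so $g\in SO(\Lambda)$. Modulo $m$, the vector $e_0'$ is orthogonal to $e_1,\dots,e_n$, and $\det g=1$ then forces $e_0'\equiv e_0$. Thus $g\in\Gamma$. The points $x$ and $go$ both lie in $\HH^n\cap\R e_0'$, so they coincide.
\end{proof}

\section{Kervaire classes on $SG_q$ and $SF_q$}\label{app:kervaire}

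Coefficients are $\Z_2$ throughout. The lemma below is close to the computation of $H_*(SG)\to H_*(G/TOP)$ in~\cite{BMM}. We derive it from the sum formula of that paper.

\begin{lem}\label{lem:kervaire}
For even $q\ge4$ there is a class $\kappa\in H^{2q-2}(G/TOP)$ whose pullback is zero on $SG_q$ and nonzero on $SF_q$.
\end{lem}
\begin{proof}
Let $Q$ be the degree zero component of $\Omega^\infty S^\infty$. Maps $X\co Z\to Q$ are the degree zero elements of the stable cohomotopy ring of $Z$. The rule $X\mapsto1+X$ identifies $Q$ with $SG$, and composition in $SG$ corresponds to multiplication. For a class $\kappa$ on $SG$ or $G/TOP$, write $\kappa(X)$ for its pullback by $1+X$.

Let $s_a\in H^a(SG)$, $a\ge1$, be the suspension of $w_{a+1}$. It is primitive. It is also additive in $X$, because it is given by $Sq^{a+1}$ in the mapping cone of $X$. The identity $(1+X)(1+Y)=1+X+Y+XY$ then gives $s_a(XY)=0$. The span of the $s_a$ is closed under Steenrod squares.

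Let $\epsilon$ be the transfer of the double cover of $\R P^\infty$, minus $2$. Then $1+\epsilon$ is the standard map $\R P^\infty\to SO\to SG$, so $s_a(\epsilon)=x^a$, where $x$ generates $H^1(\R P^\infty)$.

{\bf The sum formula}. By~\cite{RSu} there are primitive classes $k_{4i-2}\in H^{4i-2}(G/TOP)$ with the following property. On a closed $2r$-manifold $P$ with total Wu class $v$, the Kervaire obstruction of $1+X$ is $c(X)=\langle v^2\sum_i k_{4i-2}(X),[P]\rangle$. By~\cite{BMM},
\begin{equation}\label{eq:bmm}
c(X+Y)+c(X)+c(Y)=\langle\tilde v(X)\,\tilde v(Y),[P]\rangle,\qquad
\tilde v(X)=\sum_{j\ge1}v_{r+1-2^j}\,s_{2^j-1}(X).
\end{equation}
(To see why, fix a Wu orientation of $P$, with $\Z_4$-valued quadratic function $\mathfrak q$ as in~\cite{Bro}. The Brown invariant of the manifold over $P$ that represents $X$ is additive in $X$. It equals $4c(X)-2\mathfrak q(\tilde v(X))$, because $1+X$ changes the Wu orientation by $\tilde v(X)$.)

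Let $\mathcal K$ be the module over the Steenrod algebra generated by the $k_{4i-2}$. Its elements are primitive. We claim that for each $\kappa\in\mathcal K$ there are constants $\beta_{ab}$ with
\begin{equation}\label{eq:quad}
\kappa(X+Y)=\kappa(X)+\kappa(Y)+\sum_{a,b\ge1}\beta_{ab}\,s_a(X)s_b(Y).
\end{equation}
The span $B\subset H^*(Q\times Q)$ of the $s_a\times s_b$ is closed under Steenrod squares. So it suffices to show that $\Delta_i=k_{4i-2}(X+Y)+k_{4i-2}(X)+k_{4i-2}(Y)$ lies in $B$.

By Thom's splitting of $MO$, every homology class $z$ of $Q\times Q$ is represented by a manifold $P$ such that $\langle w(P)\alpha,[P]\rangle=\langle\phi_w\alpha,z\rangle$ for all $\alpha$. Here $w$ is any polynomial in the Stiefel--Whitney classes, and $\phi_w$ is a Steenrod operation depending only on $w$. Applying~\eqref{eq:bmm} to these manifolds shows that, modulo $B$, the class $\Delta_i$ is a sum of Steenrod operations on the $\Delta_j$ with $j<i$. The claim follows by induction.

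If $r=2^j-1$, then $P=\R P^r\times\R P^r$ has $v=1$. Taking $X$ and $Y$ to be $\epsilon$ on the two factors shows that $\beta_{rr}=1$ for $\kappa=k_{2r}$.

{\bf Values on Dyer--Lashof monomials}. Primitivity and~\eqref{eq:quad} give
\[
\kappa(XY)=\sum\beta_{ab}\,s_a(X)s_b(Y),\qquad\kappa(2X)=\sum\beta_{ab}\,s_a(X)s_b(X).
\]
All $s_a$ vanish on elements of the form $2X$ and $XY$. So $\kappa$ is additive on such elements, and $\kappa(4X)=\kappa(2XY)=\kappa(XYZ)=0$. On $(\R P^\infty)^m$ put $T_m=\prod_{i\le m}(2+\epsilon_i)-2^m$. Writing $\beta(x,y)=\sum\beta_{ab}x^ay^b$, we conclude that
\begin{equation}\label{eq:values}
\kappa(T_2)=\beta(x,y)+\beta(x,x)+\beta(y,y),\qquad \kappa(T_m)=0\ \text{ for }m\ge3 .
\end{equation}

Let $y_{i_1\dots i_m}=Q_{i_1}\cdots Q_{i_m}[1]*[-2^m]\in H_*(Q)$, a class of degree $i_1+2i_2+\dots+2^{m-1}i_m$. We use three standard facts~\cite{CLM,Mad,MM}.
\begin{itemize}
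\item Under loop sum, $H_*(\Omega_0^{r}S^{r})$ is generated by the classes $y_{i_1\dots i_m}$ with $1\le i_1\le\dots\le i_m\le r-1$.
\item The class $y_{i_1\dots i_m}$ lies in the image of $(T_m)_*$.
\item The $y_{ij}$ with $0\le i\le j$ form a basis of the image of $(T_2)_*$. The dual of this image is the Dickson algebra $\mathcal D=\Z_2[x,y]^{GL_2}$, which is the image of $T_2^*$.
\end{itemize}

By a result of Singer, see~\cite{HuP}, the positive degree part of $\mathcal D$ is minimally generated over the Steenrod algebra by one element in each degree $2r$ with $r=2^j-1$, $j\ge1$. By~\eqref{eq:values}, the polynomial $k_{2r}(T_2)$ contains the monomial $x^ry^r$. This monomial occurs in no $Sq^if$ with $i>0$, so the $k_{2r}(T_2)$ are such generators.

Hence $\kappa\mapsto\kappa(T_2)$ maps $\mathcal K$ onto the positive degree part of $\mathcal D$. We may therefore choose $\kappa\in\mathcal K$ of degree $2q-2$ that equals $1$ on $y_{0,q-1}$ and $0$ on all other $y_{ij}$ with $i\le j$.

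{\bf Restriction to $SF_q$ and $SG_q$}. The class $y_{0,q-1}=y_{q-1}*y_{q-1}$ comes from $\Omega^q_0S^q$, so $\kappa$ is nonzero on $SF_q$.

On $SF_{q-1}$ we have $s_a=0$ for $a\ge q-1$, because $w_{a+1}$ then vanishes for an $S^{q-1}$-fibration with a section. In~\eqref{eq:quad} we have $a+b=2q-2$, so $a\ge q-1$ or $b\ge q-1$. Thus $\kappa$ is primitive for the loop sum on $\Omega^{q-1}_0S^{q-1}$, and it kills decomposables. There is no generator of degree $2q-2$ with $m=1$. Those with $m=2$ are killed by the choice of $\kappa$, and those with $m\ge3$ by~\eqref{eq:values}. So $\kappa$ vanishes on $SF_{q-1}$.

Finally, $H_*(SO_q)\to H_*(S^{q-1})$ is onto. The Wang sequence of $SF_{q-1}\to SG_q\to S^{q-1}$ then shows that the multiplication $SO_q\times SF_{q-1}\to SG_q$ is onto in homology. The class $\kappa$ is primitive and vanishes on both factors, so it vanishes on $SG_q$.
\end{proof}

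\end{document}
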